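\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title[Self-similar abelian groups and transversals]{Self-similar abelian groups and their action on transversal subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a non-trivial self-similar abelian group of automorphisms of the
$m$-ary tree, with $s$ orbits on the first level. Dantas, Santos and Sidki
proved that the centralizer of its partial diagonal closure $\Delta(A)$ is a
self-similar maximal abelian group, equal to $\overline{\Delta(B(A))}$, where
$B(A)$ is the product of the restrictions of $A$ to the subtrees below the $s$
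orbits. We give a short proof which needs no analysis of the structure of
centralizers. The group $\overline{\Delta(B(A))}$ acts transitively on a natural
set of $s$-ary subtrees, and the theorem reduces to the fact that a transitive
abelian permutation group is its own centralizer.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a simple proof of the theorem of Dantas, Santos
and Sidki \cite{DSS} on centralizers of self-similar abelian groups, by
replacing an intransitive action with a transitive one.

Let $\mathcal{A}_m$ be the automorphism group of the rooted tree $\mathcal{T}_m$
of words over $Y=\{1,\dots,m\}$, $m\geq 2$. Groups transitive on $Y$ were
treated first. Berlatto and Sidki showed that the centralizer of a recurrent
abelian group is its topological closure (\cite[Theorem 7]{BerSid}; see
\cite[Proposition 2]{BS}). Brunner and Sidki \cite[Proposition 1]{BS} showed
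that closing a transitive self-similar abelian group under the map
$g\mapsto(g,\dots,g)$ produces a recurrent abelian group. Transitivity was then
removed in \cite{DSS}, with the help of the following constructions.

Let $A\leqslant\mathcal{A}_m$ have orbits $O_1,\dots,O_s$ on $Y$. Its
\textit{permutation-type} is the list of permutation groups it induces on these
orbits. For $a\in A$, let $a_{[i]}$ act as $a$ on the words whose first letter
is in $O_i$ and fix all other words. The groups
$A_{[i]}=\{a_{[i]}\mid a\in A\}$ have disjoint supports, and we put
$$B(A)=A_{[1]}\times\cdots\times A_{[s]}.$$
For $g\in\mathcal{A}_m$, let $g^{x_i}$ be the automorphism which fixes the first
level and has state $g$ at the letters of $O_i$ and trivial state at the other
letters. The \textit{partial diagonal monomorphisms} $x_1,\dots,x_s$ generate a
monoid $\Delta$. We write $\Delta(G)$ for the smallest $\Delta$-invariant
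subgroup containing a group $G$, and $\overline{G}$ for the topological closure
of $G$. The result we prove is \cite[Theorem A]{DSS}.

\begin{thmA}
For a self-similar abelian subgroup $A$ of $\mathcal{A}_m$, put
$A^*=C_{\mathcal{A}_m}(\Delta(A))$.
\begin{enumerate}
\item[(i)] Each of $\Delta(A)$, $\Delta(B(A))$ and $\overline{\Delta(B(A))}$ is
abelian and self-similar, and has the permutation-type of $A$.
\item[(ii)] If $A\neq 1$, then $A^*$ is maximal among the abelian subgroups of
$\mathcal{A}_m$.
\item[(iii)] If $A\neq 1$, then $A^*=\overline{\Delta(B(A))}$.
\end{enumerate}
\end{thmA}

The condition $A\neq1$ is necessary, since $A=1$ gives $A^*=\mathcal{A}_m$. It
is left unstated in the preprint of \cite{DSS}, and is imposed for (iii) in the
journal version. Our references to numbered statements and proofs in \cite{DSS}
are to the preprint.

Define the \textit{colour} of a vertex $y_1\cdots y_n$ to be the word
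$i_1\cdots i_n$ for which $y_k\in O_{i_k}$. A \textit{transversal} is a subtree
of $\mathcal{T}_m$ which contains exactly one vertex of each colour. Our proof
rests on the following observation.

\begin{thmB}
If $A$ is self-similar and abelian, then $\overline{\Delta(B(A))}$ acts
regularly on the set of transversals.
\end{thmB}

The proof of Theorem A in \cite{DSS} works out the structure of the centralizer.
It begins with centralizers of intransitive subgroups of $Sym(m)$, lifts
permutations of the orbits to a group $R(A)$, and factors $C_{\mathcal{A}_m}(A)$
into three subgroups (Lemma 4.1 and Proposition 4.2 there). It then eliminates
$R(\Delta(A))$, computes $B(\Delta(A))$, finds a recursion for the first level
stabilizer of $A^*$, and iterates it (Lemma 3.8 and Theorem 4.4 there). We use
none of these descriptions. An element of $A^*$ preserves colours, so it permutes
the transversals, and there it commutes with a transitive abelian group, to which
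it must therefore belong.

Two more results of \cite{DSS}, namely Theorem B and Corollary 1.1 of that paper,
come from the same action.

\begin{corollary}\label{cor}
Let $A\neq1$ be self-similar and abelian. Then $A^*=\overline{\Delta(H)}$ for
some finitely generated $H\leqslant B(A)$. If $A$ is a torsion group, its
exponent is finite.
\end{corollary}

As an illustration, let $A$ be generated by the double adding machine
$a=(e,a,e,a)(1\,2)(3\,4)$. A transversal is a binary subtree of $\mathcal{T}_4$
which continues each of its vertices by one letter from $\{1,2\}$ and one from
$\{3,4\}$. The group $A$ has two orbits on these four choices and $B(A)$ has one,
which explains the role of $B(A)$. The permutation $(1\,3)(2\,4)$ of the first
letter centralizes $A$ but changes colours; it is excluded by centralizing
$\Delta(A)$.

Several ingredients are borrowed. Lemma \ref{comm} is a form, for all levels at
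once, of first level computations in \cite[Lemma 3.5, Proposition 4.2(v) and
Theorem 4.4]{DSS}. Transversals are trees of representatives in the sense of
Serre \cite[\S I.3.1]{Se}. The proof of Proposition \ref{trans} adapts the usual
proof that recurrent groups are level-transitive \cite[\S2.8]{N}, and
approximation level by level is also used in \cite{BS} and \cite{DSS}. For $s=1$
the transversals are the rays of the tree, and we claim no novelty in that case.
Our contribution is the use of transversals in place of rays when $s>1$. No
result from these sources is assumed below.

\section{Preliminaries}

\subsection{States and closures}
Groups act on the right, and $e$ is the identity. The \textit{state} $g_u$ of
$g\in\mathcal{A}_m$ at a vertex $u$ is defined by $(uv)^g=u^gv^{g_u}$. Thus
\begin{equation}\label{states}
(gh)_u=g_uh_{u^g},\qquad (g^{-1})_{u^g}=(g_u)^{-1},\qquad g_{uv}=(g_u)_v .
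\end{equation}
A group is \textit{self-similar} if it contains all states of its elements. By
\eqref{states}, it suffices that it contain the first level states of a set of
generators.

The closure $\overline{G}$ consists of the automorphisms which agree on each
level with some element of $G$. Multiplication and the maps $g\mapsto g_u$ are
continuous. Hence centralizers are closed, and if $G$ is abelian or
self-similar, so is $\overline{G}$.

Throughout, $A$ is a self-similar abelian group, and
$$B=B(A),\qquad D=\Delta(B),\qquad M=\overline{D}.$$
An element of $B$ is given by choosing, independently for each $i$, an element of
$A$ to act on the words beginning in $O_i$. So $B$ is abelian, contains $A$, has
its first level states in $A$, and is transitive on $O_1\times\cdots\times O_s$.

\subsection{Transversals}\label{faithful}
Let $\Omega$ be the set of transversals. A transversal is built by starting at
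the root and choosing, for each vertex $u$ already selected, children
$uy_1,\dots,uy_s$ with $y_i\in O_i$. These choices are free, so every vertex lies
in some transversal.

Colour-preserving automorphisms permute $\Omega$. One which maps a transversal to
itself fixes all its vertices, because their colours are distinct. Therefore
\textit{the group of colour-preserving automorphisms acts faithfully on
$\Omega$}, and we regard it as a subgroup of $Sym(\Omega)$. There we shall apply
a classical fact \cite[\S4.2]{DM}.

\begin{lemma}\label{classical}
A transitive abelian subgroup $G$ of $Sym(\Omega)$ is regular and is its own
centralizer.
\end{lemma}

\begin{proof}
Fix $T\in\Omega$. A permutation which centralizes $G$ and fixes $T$ fixes every
$T^g$, $g\in G$, and so is trivial. In particular $G$ is regular. If $c$
centralizes $G$, choose $g\in G$ with $T^c=T^g$. Then $cg^{-1}$ centralizes $G$
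and fixes $T$, so $c=g$.
\end{proof}

\section{Partial diagonal operators and commutation}

For a colour $w=i_1\cdots i_n$, let $O_w$ be the set of vertices of colour $w$,
and write $w*g=g^{x_{i_n}\cdots x_{i_1}}$. This automorphism fixes level $n$,
where its state is $g$ at the vertices of $O_w$ and $e$ elsewhere. For empty $w$
it is $g$ itself. The group $\Delta(G)$ is generated by the elements $w*g$ with
$g\in G$.

\begin{lemma}\label{comm}
Let $g,h\in\mathcal{A}_m$ with $g\neq e$. Then $h$ commutes with $w*g$ if and
only if $h$ leaves $O_w$ invariant and $h_u$ commutes with $g$ for all
$u\in O_w$.
\end{lemma}

\begin{proof}
Put $t=w*g$. The products $th$ and $ht$ agree on level $|w|$. By \eqref{states},
they are equal if and only if $t_uh_u=h_ut_{u^h}$ for all $u$ on that level. This
equation holds if neither of $u,u^h$ is in $O_w$, fails if exactly one is, and
reads $gh_u=h_ug$ if both are.
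\end{proof}

This already gives item (i) of Theorem A.

\begin{proposition}\label{abelian}
The groups $\Delta(A)$, $D$ and $M$ are self-similar, have the permutation-type
of $A$, preserve colours, and are abelian.
\end{proposition}

\begin{proof}
The first level states of elements of $B$ lie in $A$, and those of $(iw)*g$ are
$w*g$ or $e$. Hence $\Delta(A)$ and $D$ are self-similar, and so is $M$.

Each generator $w*b$ of $D$, and hence each element of $M$, acts on $O_i$ as some
element of $A$ does. Since $A\leqslant\Delta(A)\leqslant D\leqslant M$, these
groups have the same permutation-type. An element of $M$ changes each letter of a
word by one of its states, which lies in $M$ and so preserves every $O_i$. Thus
$M$ preserves colours.

Let $e\neq b\in B$. By Lemma \ref{comm}, an element of $D$ commutes with every
$w*b$ as soon as its states commute with $b$. This applies to the elements of
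$B$, whose states lie in the abelian group $B$; so $B$ is central in $D$. It
therefore applies to all elements of $D$, whose states lie in $D$. So $D$ is
abelian, and so are $\Delta(A)$ and $M$.
\end{proof}

\section{The centralizer of the diagonal closure}

We first move one transversal to another, and then read off Theorems B and A.

\begin{proposition}\label{trans}
If $H\leqslant B$ is transitive on $O_1\times\cdots\times O_s$, then
$\overline{\Delta(H)}$ is transitive on $\Omega$.
\end{proposition}

\begin{proof}
Let $T,T'\in\Omega$. Starting with $g_0=e$, we construct $g_n\in\Delta(H)$ such
that $T^{g_n}$ and $T'$ coincide up to level $n$. Given $g_n$ and a colour $w$ of
length $n$, let $u$ be their common vertex of colour $w$. Its children are
$uy_1,\dots,uy_s$ in $T^{g_n}$ and $uz_1,\dots,uz_s$ in $T'$, where
$y_i,z_i\in O_i$. Choose $h(w)\in H$ sending $(y_1,\dots,y_s)$ to
$(z_1,\dots,z_s)$. Then
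$$g_{n+1}=g_n\prod_{|w|=n}w*h(w)$$
is as required, because the factor $w*h(w)$ moves only vertices strictly below
$O_w$. As $g_{n+1}$ agrees with $g_n$ up to level $n$, the sequence converges to
some $g\in\overline{\Delta(H)}$, and $T^g=T'$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{abelian} and Subsection \ref{faithful}, $M$ is an abelian
subgroup of $Sym(\Omega)$. It is transitive by Proposition \ref{trans} with
$H=B$, and hence regular by Lemma \ref{classical}.
\end{proof}

The next statement contains items (ii) and (iii) of Theorem A.

\begin{theorem}\label{main}
If $A\neq1$, then $A^*=M$, and this is the only maximal abelian subgroup of
$\mathcal{A}_m$ which contains $\Delta(A)$.
\end{theorem}

\begin{proof}
Since $M$ is abelian and contains $\Delta(A)$, we have $M\leqslant A^*$.

Let $c\in A^*$, so that $c$ commutes with $w*a$ for all colours $w$ and all
$a\in A$. Taking $a\neq e$ in Lemma \ref{comm}, we see that $c$ preserves
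colours. Now $w*a_{[i]}$ acts as $w*a$ on the vertices whose colour begins with
$wi$, and as the identity on the remaining vertices. Both sets are $c$-invariant,
so $c$ commutes with $w*a_{[i]}$. These elements generate $D$, so $c$ centralizes
$M$. Thus $c$ is an element of $Sym(\Omega)$ centralizing the transitive abelian
group $M$, and $c\in M$ by Lemma \ref{classical}.

Finally, every abelian group containing $\Delta(A)$ lies in its centralizer
$A^*=M$, which is itself abelian.
\end{proof}

\subsection{Some consequences}

\begin{proof}[Proof of Corollary \ref{cor}]
The set $O_1\times\cdots\times O_s$ is finite, so some finitely generated
$H\leqslant B$ is transitive on it. By Proposition \ref{trans},
$\overline{\Delta(H)}$ is a transitive subgroup of the regular group $M=A^*$, and
hence equals it. If $A$ is torsion, then so is $B$, and $H$ is finite, say of
exponent $k$. The law $g^k=e$ holds for the generators of the abelian group
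$\Delta(H)$, hence in its closure, which contains $A$.
\end{proof}

The two decompositions from which \cite[Theorem 4.4]{DSS} derives Theorem A can
now be recovered from it.

\begin{corollary}
If $A\neq1$, the first level stabilizer of $A^*$ satisfies
$$A^*=Stab_{A^*}(1)\,B(A),\qquad
Stab_{A^*}(1)=(A^*)^{x_1}\cdots(A^*)^{x_s}.$$
\end{corollary}

\begin{proof}
The groups $A^*=M$ and $B$ induce the same group on $Y$, which gives the first
equality. Each $x_i$ is continuous and maps $D$ into itself, so
$M^{x_i}\leqslant Stab_M(1)$. Conversely, let $g\in Stab_M(1)$, $a\in A$ and
$y\in Y$. From $ga=ag$ we get $g_ya_y=a_yg_{y^a}$. These states lie in the
abelian group $M$, so $g_y=g_{y^a}$. Thus the states of $g$ are constant on each
$O_i$, and $g\in M^{x_1}\cdots M^{x_s}$.
\end{proof}

\end{document}
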